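\documentclass[aps,prd,reprint,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Probing axion dark matter with radially polarized light in a twisted cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose a cavity polarimeter for axion-like dark matter that is insensitive to rotations of its mirrors. We first show that in existing designs, based on quarter-wave plates, phase-shifting mirrors or an elongated ring, a relative roll $\chi$ of the two ends cannot be distinguished from an axion-induced rotation of $2\chi$ per round trip. We then show that this degeneracy is absent for light with zero total angular momentum. In a twisted ring cavity the axion converts radial into azimuthal polarization at the full rate, while ideal mirrors produce no conversion in any position or orientation. For stated tolerances the roll coupling falls from 2 to below $10^{-4}$, mirror birefringence noise stays out of the signal quadrature, and the tolerance on coating retardance is relaxed about 300 times. We also derive a thermal noise that affects ring cavities with oblique mirrors. For a 5~m instrument with stabilized beam spots and an assumed roll noise of $10^{-10}~{\rm rad}/\sqrt{\rm Hz}$ at 1~Hz, the projected sensitivity at that frequency is $g_{a\gamma}\approx4\times10^{-12}~{\rm GeV}^{-1}$. This is about 350 times beyond the limit that the same noise imposes on the existing designs.
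\end{abstract}

\maketitle

\section{Introduction}

Most of the matter in the Universe is dark, and its nature is unknown. Axions and axion-like particles with sub-eV masses are well-motivated dark matter (DM) candidates that would behave as a classical oscillating field \cite{Marsh}. Through its coupling to photons, this field would rotate the polarization of light propagating in vacuum \cite{Harari}.

An optical cavity accumulates this rotation if the helicity of the light is preserved at each end. DeRocco and Hook achieved this with intracavity quarter-wave plates (QWPs) \cite{DeRocco}, and Obata \emph{et al.} with a bow-tie ring \cite{Obata}. Tunable and quantum-enhanced rings followed \cite{Liu,Martynov}. Ejlli \emph{et al.} \cite{Ejlli} combined the QWP cavity with heterodyne polarimetry and projected a shot-noise-limited search from 1~Hz upward. DANCE, LIDA and ADBC have since reported first results \cite{DANCE,LIDA,ADBC}.

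The most recent designs reduce the quantum noise further. The Axion Polarimetric Experiment replaces the QWPs by phase-shifting mirrors, and leaves the coupling of angular jitter to be measured \cite{APE}. Yoon and Won propose a co-resonant ring with squeezed light, whose reach requires a classical rotation noise of $10^{-15}$ to $10^{-13}~{\rm rad}/\sqrt{\rm Hz}$ per round trip \cite{Yoon}. In both cases, classical noise will decide the sensitivity at low masses.

This work addresses a noise shared by all these designs: the rotation, or roll, of one end of the cavity about the baseline. As long as the polarization is uniform across the beam, roll and the axion give the same signal. They differ in that roll also turns the transverse pattern of the light. We use this difference to cancel roll optically, without losing signal or adding shot noise.

Several ingredients are known from other fields. States of zero total angular momentum are used for alignment-free quantum communication \cite{Aolita,DAmbrosio}, and the geometric phase of a beam is known to be proportional to its total angular momentum \cite{Bliokh}. Non-planar rings are used to tolerate birefringence in laser gyroscopes \cite{Chow}, to generate radially polarized beams \cite{Armstrong}, and to split orbital modes \cite{Schine}. Microwave axion searches use transitions between the TE and TM modes of cylindrical cavities, where symmetry also suppresses mixing by wall motion \cite{Berlin,Lasenby}. Twisted microwave cavities \cite{Bourhill} and a three-dimensional optical ring \cite{Kuramoto} have been proposed for other purposes, namely to obtain a helical mode and to suppress static birefringence. To our knowledge, the cancellation of spin and orbital geometric phases has not been used in an axion search.

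The paper is organized as follows. In section~\ref{sec:theory}, we compare the effects of the axion and of roll. In section~\ref{sec:method}, we derive the response of the proposed polarimeter. Section~\ref{sec:noise} contains the noise budget, section~\ref{sec:prospects} the projected sensitivity, and section~\ref{sec:discussion} our conclusions. All results are analytical.

\section{Theory}
\label{sec:theory}

\subsection{Polarization rotation due to axion DM}

We write the field as $a(t)=a_0\cos\omega_at$, with $\omega_aa_0=\sqrt{2\rho}$, where $\rho$ is the local DM density and $\hbar=c=1$. On a straight leg of length $L_k$, entered at time $t$, the polarization rotates by \cite{Harari,DeRocco}
\begin{equation}
\theta_k=\frac{g_{a\gamma}}{2}\left[a(t+L_k)-a(t)\right]\approx\frac{g_{a\gamma}}{2}\,\dot a\,L_k .
\end{equation}

On each leg we use a right-handed frame with $z$ along the direction of propagation and transverse polar coordinates $(r,\varphi)$. The spin, orbital and total angular momentum of a paraxial beam are
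\begin{equation}
\hat s=\begin{pmatrix}0&-i\\ i&0\end{pmatrix},\quad \hat l=-i\partial_\varphi,\quad \hat\jmath=\hat s+\hat l .
\end{equation}
The axion acts as $\mathbf R(\theta_k)=e^{-i\theta_k\hat s}$, which turns the polarization at every point and leaves the pattern unchanged. A rigid rotation of the whole field by $\chi$ acts as $e^{-i\chi\hat\jmath}$.

\subsection{Polarization rotation due to roll}

Consider a polarimeter made of two compact stations a distance $L$ apart. Suppose that the polarization is uniform across the beam and that only the polarization is read out. This class contains the elongated cavities of Refs.~\cite{DeRocco,Obata,Liu,Martynov,Ejlli,APE,Yoon}.

Let $\mathbf K$ be the Jones matrix of the far station. Roll this station by $\chi$ about the direction of the returning beam. In the frame of the station, the incoming light is rotated by $\chi$ about its own direction of propagation. Transforming the outgoing light back to the laboratory gives a second rotation by $\chi$. The trip to the far station and back is therefore
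\begin{equation}
\mathbf R(\theta_{\rm back}+\chi)\,\mathbf K\,\mathbf R(\theta_{\rm out}+\chi).
\label{eq:trip}
\end{equation}

If the station preserves helicity, $\mathbf K$ commutes with $\mathbf R$. Eq.~\ref{eq:trip} then depends only on
\begin{equation}
\theta+2\chi,\qquad \theta=\theta_{\rm out}+\theta_{\rm back}\approx g_{a\gamma}\dot aL .
\label{eq:degenerate}
\end{equation}
The same holds for any $\mathbf K$ up to terms of relative order $\omega_aL$, since $\theta_{\rm out}$ and $\theta_{\rm back}$ agree to that order. For $L=5$~m, $\omega_aL\approx10^{-7}$ at 1~Hz.

Roll and the axion thus produce the same optical state. Writing $S$ for one-sided amplitude spectral densities, every polarimeter in this class has a noise
\begin{equation}
S_\theta\ge2S_\chi ,
\label{eq:bound}
\end{equation}
whatever its power, finesse or squeezing. If an auxiliary instrument monitors the roll, $S_\chi$ is the residual after subtraction. For $L=5$~m, a roll of $3\times10^{-17}$~rad imitates $g_{a\gamma}=10^{-12}~{\rm GeV}^{-1}$.

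\subsection{Spin and total angular momentum}

We now drop the assumption of uniform polarization. A polarimeter compares the round-trip phases $\Phi_\pm$ of two modes $|\pm\rangle$ and measures $\theta_{\rm obs}=(\Phi_--\Phi_+)/2$.

Suppose the optics at the two ends of leg $k$ turn relative to each other by a small angle $\delta\beta_k$ about that leg. This inserts $e^{-i\delta\beta_k\hat\jmath}$ into the round-trip operator, and the axion inserts $e^{-i\theta_k\hat s}$. To first order, an eigenphase of a unitary operator shifts by the expectation value of the inserted generator. Hence
\begin{equation}
\delta\theta_{\rm obs}=\sum_k\left(\theta_k\,\Delta s_k+\delta\beta_k\,\Delta j_k\right),
\label{eq:general}
\end{equation}
where $\Delta s_k=(\langle\hat s\rangle_+-\langle\hat s\rangle_-)/2$ on leg $k$, and $\Delta j_k$ is defined in the same way.

Modes with a common transverse profile have $\Delta j=\Delta s$, which reproduces Eq.~\ref{eq:degenerate}. To reject roll, the two modes must have opposite spin and equal total angular momentum.

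\section{Method}
\label{sec:method}

\subsection{Polarimetry with zero total angular momentum}

The lowest-order modes with this property are
\begin{equation}
|\pm\rangle=u(r)\,e^{\mp i\varphi}\,\frac{\hat{\mathbf x}\pm i\hat{\mathbf y}}{\sqrt2}
=u(r)\,\frac{\hat{\mathbf e}_r\pm i\hat{\mathbf e}_\varphi}{\sqrt2},
\end{equation}
where $u$ is the first-order Laguerre-Gauss profile of radius $w$,
\begin{equation}
|u|^2=\frac{2}{\pi w^2}\,\frac{2r^2}{w^2}\,e^{-2r^2/w^2}.
\label{eq:LG}
\end{equation}
Both have $j=0$. They span the radially and azimuthally polarized fields $u\hat{\mathbf e}_r$ and $u\hat{\mathbf e}_\varphi$, which we use as a basis.

Consider a ring with an even number $M$ of ideal mirrors. The mirrors may have any positions and orientations that admit a stable closed ray, and we treat them as fixed during one round trip. A curved mirror is modeled as a flat mirror followed by a round lens. There are three operations to consider.

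\emph{Propagation and focusing} act on each Cartesian component separately. The components of both basis fields are $u\cos\varphi$ and $u\sin\varphi$, up to sign. Both fields therefore keep their form and acquire the same $u$ and the same phase.

\emph{An ideal flat mirror} produces the image field $\mathbf E_{\rm out}(\mathbf r)=-\Sigma\,\mathbf E_{\rm in}(\Sigma\mathbf r)$, where $\Sigma$ is the reflection in its plane. Between the transverse planes of the two legs, $\Sigma$ is an orthogonal $2\times2$ matrix of determinant $-1$. The same matrix acts on the position and on the field vector. Every such matrix leaves the field $\hat{\mathbf e}_r$ invariant and reverses $\hat{\mathbf e}_\varphi$. Up to a common phase, the mirror is $\mathbf Z={\rm diag}(1,-1)$, \emph{whatever its orientation}.

\emph{The axion} turns $\hat{\mathbf e}_r$ toward $\hat{\mathbf e}_\varphi$ at every point, so it acts on our basis as the ordinary rotation matrix $\mathbf R(\theta_k)$.

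Using $\mathbf Z\mathbf R(\theta)\mathbf Z=\mathbf R(-\theta)$, the round trip is, up to a common phase,
\begin{align}
\mathbf U&=\mathbf Z\mathbf R(\theta_M)\cdots\mathbf Z\mathbf R(\theta_2)\,\mathbf Z\mathbf R(\theta_1)=\mathbf R(\theta),\nonumber\\
\theta&=\sum_{k=1}^{M}(-1)^{k+1}\theta_k .
\label{eq:main}
\end{align}

This is our main result. The signal is the same as in a planar ring with the same leg lengths. Without the axion, $\mathbf U$ is the identity to all orders in the displacements and rotations of the mirrors. The two modes also resonate at the same frequency.

\subsection{Polarimetry setup with a twisted ring}

In a planar ring, the $j=0$ modes are degenerate with the two first-order modes that have $j=\pm2$. Any small birefringence or astigmatism would mix them. We remove this degeneracy by twisting the ring.

Each station consists of two flat mirrors at $45^\circ$ incidence, a distance $b\ll L$ apart, which send the beam back along the baseline. The far station is twisted about the baseline by $\chi=45^\circ$. One long leg contains a short Z-shaped fold of length $d$, made of a flat and a spherical mirror at about $1^\circ$ incidence. These two mirrors provide the focusing and the input and output ports. The fold cancels in the alternating sum of Eq.~\ref{eq:main}, so that
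\begin{equation}
\theta=g_{a\gamma}\,\dot a\,(L-b).
\label{eq:signal}
\end{equation}

For $b\ll L$, each station acts on the field as a rotation by $\pi$ about the line where its two mirror planes meet. The product of the two is a rotation about the baseline by $\Theta=2\chi=90^\circ$. A mode of order $1+n$ and total angular momentum $j$ is then detuned from the $j=0$ pair by the round-trip phase
\begin{equation}
\Delta=n\psi+j\Theta ,
\label{eq:detuning}
\end{equation}
where $\psi$ is the Gouy phase and $j\equiv n$ (mod 2). The first-order modes with $j=\pm2$ are moved by half a free spectral range. For $\psi=51^\circ$, every other mode up to order five is detuned by at least $24^\circ$, and up to order nine by at least $15^\circ$.

The radial pump is prepared by a polarizer followed by a vortex half-wave plate with its axis at $\varphi/2$ \cite{Marrucci}. A second such plate at the output maps $\hat{\mathbf e}_r$ and $\hat{\mathbf e}_\varphi$ onto two uniform linear polarizations, which are analyzed in an ordinary polarimeter. Each plate is mounted rigidly with its polarizer. Since the $j=0$ fields are invariant under rotation, rolling these units has no effect either.

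\subsection{Mirrors with retardance}
\label{sec:ret}

Real coatings at $45^\circ$ add a phase difference between $s$ and $p$ polarization. Let $\Gamma_1$ and $\Gamma_2$ be the total retardances of the two stations, and let $\sigma_z={\rm diag}(1,-1)$ in the linear basis of each station. For $b\ll L$, the round trip acts on the polarization as
\begin{equation}
\mathbf R\!\left(\chi+\tfrac\theta2\right)e^{-i\Gamma_2\sigma_z/2}\,\mathbf R\!\left(\chi+\tfrac\theta2\right)e^{-i\Gamma_1\sigma_z/2}.
\end{equation}
Its eigenvalues are $e^{\mp i\Theta_{\rm p}}$. Because $\sigma_z$ anticommutes with $\hat s$, half of the trace is
\begin{equation}
\cos\Theta_{\rm p}=c_1c_2\cos(2\chi+\theta)-s_1s_2 ,
\end{equation}
with $c_i=\cos(\Gamma_i/2)$ and $s_i=\sin(\Gamma_i/2)$. The pattern still rotates by $2\chi$, so $\theta_{\rm obs}=\Theta_{\rm p}-2\chi$. Expanding about $\chi=45^\circ$ gives
\begin{align}
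\theta_{\rm obs}&=\arcsin(s_1s_2)+\xi\,\theta-2(1-\xi)\,\delta\chi ,\label{eq:ret}\\
\xi&=\frac{c_1c_2}{\sqrt{1-s_1^2s_2^2}}\approx1-\frac{\Gamma_1^2+\Gamma_2^2}{8}.\nonumber
\end{align}

The roll coupling is of second order in the retardances. For $\Gamma_i=5\times10^{-3}$ it is $1.3\times10^{-5}$, and the loss of signal is negligible.

The static offset, $\Gamma_1\Gamma_2/4$, is also of second order. Let $\kappa$ be half the total round-trip power loss. A planar ring is co-resonant only if $|\Gamma_1+\Gamma_2|\ll\kappa$ \cite{Yoon}. Here the condition is $|\Gamma_1\Gamma_2|^{1/2}\ll2\sqrt\kappa$, which is about 300 times weaker for $\kappa=4\times10^{-5}$.

\section{Noise budget}
\label{sec:noise}

We express each noise as an equivalent rotation per round trip at frequency $\nu$. The couplings are derived below. The numerical estimates use the design assumptions in Table~\ref{tab:par}, where the baseline and circulating power are those of Ref.~\cite{Ejlli}.

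\begin{table}[b]
\caption{Assumed parameters. Pairs of values refer to the high- and low-index coating layers.}
\label{tab:par}
\begin{ruledtabular}
\begin{tabular}{lcc}
Baseline, short leg, fold & $L,b,d$ & 5, 0.05, 0.5~m\\
Round-trip time & $\tau$ & 37~ns\\
Wavelength & $\lambda$ & 1064~nm\\
Beam radius & $w$ & 2~mm\\
Circulating power & $P$ & 20~kW\\
Output coupler, other loss & $T,\mathcal L$ & 40, 40~ppm\\
Detection efficiency & $q$ & 0.8\\
Station retardance & $\Gamma_{1,2}$ & $5\times10^{-3}$\\
Mode error & $\eta$ & $3\times10^{-3}$\\
Figure slope (rms, per axis) & & $0.1~\mu$rad\\
Temperature & $T_0$ & 300~K\\
Refractive index & $n$ & 2.07, 1.45\\
Photoelastic constant & $|p_{44}|$ & 0.05, 0.075\\
Shear modulus & $G$ & 50, 31~GPa\\
Loss angle & $\phi$ & $4\times10^{-4}$, $5\times10^{-5}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Shot noise}

On each round trip the azimuthal amplitude gains $\theta\sqrt P$ and loses a fraction $\kappa=(T+\mathcal L)/2$. The output polarization therefore rotates by $\theta/|1-(1-\kappa)e^{2\pi i\nu\tau}|$. A balanced polarimeter receiving the power $TP$ measures a rotation with noise $\sqrt{\hbar\omega_0/(2qTP)}$, where $\omega_0$ is the laser frequency. Thus
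\begin{equation}
S^{\rm(shot)}=\sqrt{\frac{\hbar\omega_0}{2qTP}\left(\kappa^2+4\sin^2\pi\nu\tau\right)} .
\end{equation}
This equals the shot noise of a planar ring with the same losses. It is $1.5\times10^{-14}~{\rm rad}/\sqrt{\rm Hz}$ below the cavity pole at 170~Hz.

\subsection{Mirror birefringence noise}

In a QWP cavity, with $\mathbf Q={\rm diag}(e^{i\pi/4},e^{-i\pi/4})$, a small rotation is seen from the mirrors as
\begin{equation}
\mathbf Q^{-1}\mathbf R(\theta_k)\mathbf Q\approx\begin{pmatrix}1&i\theta_k\\ i\theta_k&1\end{pmatrix}.
\end{equation}
This is the Jones matrix of a weak retarder at $45^\circ$. Mirror birefringence noise is therefore a second exact imitation of the axion in that design, and also when the plates are replaced by reflective retarders.

PVLAS measured an optical path difference noise of about $2\times10^{-18}~{\rm m}/\sqrt{\rm Hz}$ per pass at 1~Hz, with a beam radius near 1~mm \cite{PVLAS}. Multiplying by $2\pi/\lambda$, and assuming a $1/w$ scaling, gives $6\times10^{-12}~{\rm rad}/\sqrt{\rm Hz}$ per round trip for our beam size.

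For the proposed setup, write a general lossless perturbation of a mirror as $1+iV$, with
\begin{equation}
V=v_0+v_1\sigma_z+v_2\sigma_x+v_3\hat s ,
\end{equation}
where $\sigma_x$ is the Pauli matrix and the $v_i$ are real functions of position. The amplitude converted from radial to azimuthal polarization is
\begin{align}
&i\!\int|u|^2\,\hat{\mathbf e}_\varphi^{\,T}V\hat{\mathbf e}_r\,dA\nonumber\\
&\quad=\int|u|^2\left[-v_3+i\left(v_2\cos2\varphi-v_1\sin2\varphi\right)\right]dA .
\label{eq:select}
\end{align}
Scalar fluctuations $v_0$ of any spatial form do not contribute. Linear birefringence contributes only to the imaginary part, whereas the signal is real. A planar ring has the same protection, and Eq.~\ref{eq:select} shows that it survives here.

The static retardance, or a phase error of the readout, lets a proportional fraction of this noise through. We allow a fraction $10^{-2}$. For six mirrors this gives $1\times10^{-13}~{\rm rad}/\sqrt{\rm Hz}$ at 1~Hz, which we scale as $\nu^{-1/2}$.

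\subsection{Coating shear noise}

The term $v_3$ in Eq.~\ref{eq:select} is not rejected. We now show that thermal shear of the coating produces such a term at oblique incidence.

Let the coating fill $z>0$, and let light of wave number $k$ be incident at an angle $\alpha$ in the $xz$ plane. For unit incident amplitude, write the $s$ wave as $E_y=i\,e(z)$ and the $p$ wave as $H_y=h(z)$. For a quarter-wave stack at the center of its stop band, $e$ and $h$ are real. The $p$ wave has a real component $E_z=-h\sin\alpha/n^2$ and an imaginary component $E_x$.

A permittivity perturbation drives the $s$ wave through
\begin{equation}
E_y''+k^2(n^2-\sin^2\!\alpha)E_y=-k^2\left(\delta\epsilon_{yx}E_x+\delta\epsilon_{yz}E_z\right).
\end{equation}
Multiplying by the unperturbed $s$ wave and integrating by parts gives the reflected amplitude
\begin{equation}
r_{sp}=-\frac{k}{2\cos\alpha}\int e\left(\delta\epsilon_{yx}E_x+\delta\epsilon_{yz}E_z\right)dz .
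\end{equation}
The first term is imaginary and is a linear birefringence. The second is real and is a rotation. A shear strain $\gamma=\partial_zu_y+\partial_yu_z$, where $\mathbf u$ is the elastic displacement, gives $\delta\epsilon_{yz}=-n^4p_{44}\gamma$. Averaging over the beam, the rotation is, up to sign,
\begin{equation}
\delta\theta=\int W\gamma\,dV,\qquad W=\frac{k\tan\alpha}{2}\,n^2p_{44}\,e\,h\,I ,
\end{equation}
where $I$ is the normalized intensity on the mirror surface.

We apply the fluctuation-dissipation theorem in Levin's form \cite{Levin}, taking the photoelastic constants to be real as in Ref.~\cite{Hong}. The coating is thin and its surface is free, so a force $F$ conjugate to $\delta\theta$ produces the local strain $\gamma=FW/G$. Hence
\begin{equation}
\left(S^{\rm(shear)}\right)^2=\frac{2k_BT_0}{\pi\nu}\int\frac{\phi}{G}\,W^2\,dV .
\label{eq:FDT}
\end{equation}

Let the stack begin with a high-index layer, and define $N_i=(n_i^2-\sin^2\alpha)^{1/2}$. In that layer, $e=2(\cos\alpha/N_H)\sin\zeta$ and $h=2\cos\zeta$, where the phase $\zeta$ runs from 0 to $\pi/2$ across a layer. Continuity of $e$, $e'$, $h$ and $h'/n^2$ gives, in the first two layers,
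\begin{equation}
eh=\frac{2\cos\alpha}{N_H}\sin2\zeta,\qquad
eh=-\frac{2n_L^2\cos\alpha}{n_H^2N_L}\sin2\zeta .
\end{equation}
Each further pair of layers multiplies $eh$ by $n_L^2/n_H^2$. The layers have thickness $\lambda/(4N_i)$, and Eq.~\ref{eq:LG} gives $\int I^2dA=\cos\alpha/(2\pi w^2)$. Summing the geometric series in Eq.~\ref{eq:FDT}, we obtain for one mirror
\begin{equation}
\left(S^{\rm(shear)}\right)^2=\frac{k_BT_0\sin^2\!\alpha\,\cos\alpha}{2\lambda w^2\nu}\,\Lambda ,
\label{eq:shear}
\end{equation}
where
\begin{equation}
\Lambda=\frac{1}{1-n_L^4/n_H^4}\left(\frac{n_H^4}{N_H^3}\,C_H+\frac{n_L^8}{n_H^4N_L^3}\,C_L\right)
\end{equation}
and $C_i=p_{44,i}^2\,\phi_i/G_i$.

Table~\ref{tab:par} gives $\Lambda=7.2\times10^{-17}~{\rm Pa}^{-1}$. The four oblique mirrors then contribute $2.2\times10^{-13}~{\rm rad}/\sqrt{\rm Hz}$ at 1~Hz. The least certain input is the photoelastic constant of the high-index film. This noise is also present in planar rings, where the Gaussian profile makes it $\sqrt2$ times larger.

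\subsection{Optical aberrations}

Figure errors distort the two transverse profiles differently, so the rejection of scalar noise is imperfect. Suppose that each profile differs from its ideal form by at most $\eta$ in norm throughout the cavity.

To estimate $\eta$, we use first-order perturbation theory. A mirror with phase error $f(x,y)$ admixes a mode $v$ with an amplitude of magnitude $|\langle v|f|u_\pm\rangle|/|2\sin(\Delta/2)|$, where $u_\pm=ue^{\mp i\varphi}$ and $\Delta$ is given by Eq.~\ref{eq:detuning}. Independent low-order errors of 0.1~nm rms on six mirrors give a total phase error of $2.4\times10^{-3}$. The denominators lie between 0.4 and 2, so $\eta$ lies between $1\times10^{-3}$ and $6\times10^{-3}$. We adopt $3\times10^{-3}$.

Now let a fluctuation with Hermitian generator $X$ act on the transverse profile, where $X$ has the same mean $\bar X$ in both ideal modes. This covers any phase screen and any change of a leg length. A mode error $\delta u_\pm$ changes $\langle X\rangle_\pm$ by $2\,{\rm Re}\langle\delta u_\pm|(X-\bar X)|u_\pm\rangle$. The Cauchy-Schwarz inequality then gives, to first order in $\eta$,
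\begin{equation}
|\delta\theta_{\rm obs}|\le2\eta\,\max_\pm\left\|(X-\bar X)u_\pm\right\| .
\label{eq:CS}
\end{equation}

Brownian motion of a coating surface is spatially white on the scale of the beam. It is read with a weight equal to half the difference of the two intensities, whose $L^2$ norm is at most $2\eta\max|u|$. A Gaussian beam would read it with a weight of norm $(\pi w^2)^{-1/2}$. By Eq.~\ref{eq:LG}, the ratio is at most $1.72\,\eta$.

We assume a Gaussian-weighted surface noise of $3\times10^{-18}~{\rm m}/\sqrt{\rm Hz}$ per mirror at 1~Hz, or $7\times10^{-11}~{\rm rad}/\sqrt{\rm Hz}$ in round-trip phase. At most $3.6\times10^{-13}~{\rm rad}/\sqrt{\rm Hz}$ then reaches the signal. Adding the three coating contributions in quadrature,
\begin{equation}
S^{\rm(coat)}\approx4.4\times10^{-13}\sqrt{\frac{1~{\rm Hz}}{\nu}}\ \frac{\rm rad}{\sqrt{\rm Hz}} .
\end{equation}

\subsection{Seismic noise}

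In frames attached to the closed ray, a slow rigid motion of the mirrors can change only four kinds of quantities. None of them couples for ideal mirrors. With imperfections, their couplings are as follows.

\emph{Angles between successive planes of incidence.} These include roll and couple through $\Delta j$ in Eq.~\ref{eq:general}. An admixed mode contributes to $\langle\hat\jmath\rangle$ in proportion to its \emph{power}. For aberrations up to fourth order, the admixed modes have $|j|\le4$. Summing over the two long legs and adding Eq.~\ref{eq:ret}, we find
\begin{equation}
\left|\frac{\partial\theta_{\rm obs}}{\partial\chi}\right|\le8\eta^2+\frac{\Gamma_1^2+\Gamma_2^2}{4}=8.5\times10^{-5}
\label{eq:roll}
\end{equation}
to leading order. The corresponding value in Eq.~\ref{eq:degenerate} is 2.

\emph{Angles of incidence.} These change the retardances, which enter Eq.~\ref{eq:ret} with weight $\Gamma_i/4$. We take $|d\Gamma/d\alpha|=1$ per mirror. Four independent oblique mirrors then give a total coupling of $2.5\times10^{-3}$. The change in the astigmatism of the spherical mirror is an order of magnitude less important.

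\emph{Leg lengths.} The generator is $X=\delta L\,p_\perp^2/(2k)$, with $p_\perp$ the transverse momentum. Its standard deviation is $\delta L/(\sqrt2z_R)$, where $z_R\approx12$~m is the Rayleigh range. Eq.~\ref{eq:CS} gives at most $7\times10^{-4}$~rad/m for the two long legs together.

\emph{Positions of the beam spots.} A spot displacement $\delta\mathbf r$ gives $X=\delta\mathbf r\cdot\nabla f$. Eq.~\ref{eq:CS} bounds the coupling by $7\times10^{-3}$~rad/m per mirror and axis, or $2.5\times10^{-2}$~rad/m for twelve independent coordinates.

The last coupling is the most important. A mirror tilt moves the spots by roughly 25~m per radian, so without alignment control these bounds guarantee an improvement of only about three over Eq.~\ref{eq:bound}. Unlike roll, however, spot motion is visible in the light leaving each mirror. It can be controlled or subtracted, as has been done for angular noise in the BMV polarimeter \cite{BMV}. We require a residual spot motion $S_r=10^{-11}~{\rm m}/\sqrt{\rm Hz}$, which is close to the shot noise of a quadrant detector receiving 20~mW.

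Finally, let $S_\chi$ describe the relative roll and each angle of incidence, and let the leg lengths fluctuate by $(1~{\rm m})\,S_\chi$. Then
\begin{equation}
\left(S^{\rm(seis)}\right)^2\approx\left(2.6\times10^{-3}S_\chi\right)^2+\left(\frac{0.025}{\rm m}\,S_r\right)^2 .
\end{equation}

\subsection{Calibration}

The Faraday effect of a dilute gas, in a solenoid around one long leg, rotates the local polarization as the axion does and can calibrate the response. Eq.~\ref{eq:roll} can be tested by deliberately rolling the far station. The splitting of the two circularly polarized Gaussian modes should show the full coupling of 2, while the $j=0$ pair should not.

\section{Prospects}
\label{sec:prospects}

For $\rho=0.4~{\rm GeV/cm^3}$, Eq.~\ref{eq:signal} gives a signal amplitude of $6.2\times10^{-5}\,(g_{a\gamma}/{\rm GeV}^{-1})$~rad. We use a signal-to-noise ratio of one, an integration time $t$ of one year, and a coherence time $t_a=10^6/\nu$. For $t>t_a$, the sensitivity is \cite{Martynov}
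\begin{equation}
g_{a\gamma}=\frac{S^{\rm(tot)}}{\sqrt{2\rho}\,(L-b)\,(t\,t_a)^{1/4}},
\end{equation}
where $S^{\rm(tot)}$ is the sum in quadrature of the shot, coating and seismic noise.

As an illustrative environment we take $S_\chi=10^{-10}\,(1~{\rm Hz}/\nu)~{\rm rad}/\sqrt{\rm Hz}$, and we let $S_r$ rise as $1/\nu$ below 1~Hz. Table~\ref{tab:reach} compares the proposed setup with Eq.~\ref{eq:bound}. The comparison favors the existing designs, because it ignores all of their noise except roll.

\begin{table}[t]
\caption{Projected sensitivity for $L=5$~m in the environment described in the text. Noise is in ${\rm rad}/\sqrt{\rm Hz}$ and couplings are in ${\rm GeV}^{-1}$. The column ``uniform'' is the best value allowed by Eq.~\ref{eq:bound}.}
\label{tab:reach}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\nu$ (Hz) & $S^{\rm(tot)}$ & $g_{a\gamma}$, $j=0$ & $g_{a\gamma}$, uniform & Gain\\
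\hline
0.1 & $3.8\times10^{-12}$ & $1.5\times10^{-11}$ & $7.7\times10^{-9}$ & 520\\
1 & $5.6\times10^{-13}$ & $3.8\times10^{-12}$ & $1.4\times10^{-9}$ & 350\\
10 & $2.8\times10^{-13}$ & $3.4\times10^{-12}$ & $2.4\times10^{-10}$ & 70\\
100 & $2.5\times10^{-13}$ & $5.4\times10^{-12}$ & $4.3\times10^{-11}$ & 8\\
\end{tabular}
\end{ruledtabular}
\end{table}

The tabulated frequencies correspond to masses from $4\times10^{-16}$ to $4\times10^{-13}$~eV. Over this range the proposed setup surpasses the CAST limit of $5.8\times10^{-11}~{\rm GeV}^{-1}$ \cite{CAST}. In the same environment, a uniformly polarized instrument of this length cannot reach that limit below about 70~Hz. The 5~m setup does not reach the X-ray bound of $6.3\times10^{-13}~{\rm GeV}^{-1}$ \cite{Xray}, which depends on a model of galaxy cluster magnetic fields.

The gain depends on the environment. With ten times less roll noise it is 40 at 1~Hz. It persists down to $S_\chi\approx2.5\times10^{-13}~{\rm rad}/\sqrt{\rm Hz}$ at that frequency, which is 20 times below the readout noise of a state-of-the-art inertial rotation sensor \cite{Ross}. Even with no roll at all, the estimated mirror birefringence noise of the QWP cavity is about ten times our total noise at 1~Hz. Where suspensions make roll negligible, the proposed setup and a planar ring have comparable thermal noise.

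\section{Discussion and Conclusion}
\label{sec:discussion}

We have shown that two-station polarimeters with uniform polarization cannot distinguish axion DM from a relative roll of their ends. The axion couples to the spin of the light, whereas a mechanical rotation couples to its total angular momentum. A twisted ring operated on its radially and azimuthally polarized modes exploits this difference. It keeps the signal and shot noise of a planar ring, and its roll coupling vanishes for ideal mirrors and is quadratic in their imperfections.

The principle extends to higher orbital angular momentum. The Gaussian pair with $s=\pm1$ measures $d_0=\theta+\Theta$, and the pair with $(s,l)=(\pm1,\mp m)$ measures $d_m=\theta+(1-m)\Theta$. If each mode is driven at its own resonance, with a twist that avoids degeneracies, then
\begin{equation}
\theta=\frac{(m-1)\,d_0+d_m}{m}.
\end{equation}
With a fraction $1/m$ of the power in the orbital pair, the shot-noise variance is multiplied by $(m-1)/m+1/m=1$ and is thus unchanged. Errors in the orbital pair enter with weight $1/m$. This could relax the requirement on spot motion, provided the higher-order modes can be kept sufficiently pure.

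The improvement concerns the classical noise floor of the axion search. We do not lower the shot-noise limit, and the scalar-field configuration of Ref.~\cite{Ejlli} is not affected. Our budget omits backscattering, Faraday rotation by stray magnetic fields, residual gas and readout electronics, and its tolerances have yet to be demonstrated. The first step would be the roll test described above, which needs neither high power nor seismic isolation.

\end{document}
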